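\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,bbm,enumerate}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cent}{Cent}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\kk}{\mathbbm k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\mn}[1]{(\!(#1)\!)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

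\begin{document}

\title{Birational rigidity of partially commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite graph $\Gamma$ defines an algebra with one generator for each vertex, in which adjacent generators commute. Its universal skew field of fractions $\cU_\Gamma$ is also the skew field of the right-angled Artin group of $\Gamma$. Rational function fields, free skew fields and skew fields of multipartite rational functions are of this form. It is shown that $\cU_\Gamma$ and $\cU_\Lambda$ are isomorphic only if $\Gamma$ and $\Lambda$ are isomorphic, for all finite graphs and over every field $\kk$. A unique factorization theorem for multipartite rational functions follows. For almost all graphs every automorphism of $\cU_\Gamma$ is determined as well: if $\kk$ is infinite and the Artin group has finite outer automorphism group, then $\Out(\cU_\Gamma)=\PGL_2(\kk)^\Gamma\rtimes\Aut(\Gamma)$. The proofs rest on a conjugacy theorem, which states that a variable can be removed from a skew subfield by conjugation exactly when the degree in that variable is bounded on the subfield.
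\end{abstract}

\maketitle

\section{Introduction}

Passing from a ring to a skew field of fractions can lose much information, and it is usually hard to tell how much. Farkas, Schofield, Snider and Stafford \cite{FSSS} proved that a finitely generated torsion-free nilpotent group is determined by the skew field of its group algebra, and that this fails for supersolvable groups; see \cite{LW} for a recent extension to all torsion-free nilpotent groups. These results concern Ore domains. For universal skew fields of fractions in the sense of Cohn \cite{Co2}, whose elements involve nested inverses, fewer invariants are available. The classical one is the bimodule of differentials, which recovers the rank of a free skew field \cite{BD,Sch,Co1}.

Klep, Vinnikov and Vol\v ci\v c \cite{KVV} constructed the universal skew field of fractions of a tensor product of free algebras. Its elements, the \emph{multipartite rational functions}, are functions of variables that commute according to a complete multipartite graph. We consider an arbitrary commutation pattern. For a field $\kk$ and a finite simple graph $\Gamma$ let
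$$\cA_\Gamma=\kk\langle x_v\colon v\in\Gamma\rangle\big/\big([x_v,x_w]\colon v,w\text{ adjacent}\big),$$
and let $A_\Gamma$ be the right-angled Artin group with the same generators and relations. By a theorem of Jaikin-Zapirain \cite{JZ}, the algebras $\cA_\Gamma$ and $\kk[A_\Gamma]$ have a common universal skew field of fractions $\cU_\Gamma$; see Subsection \ref{s:field}. The graph can be recovered from $\cA_\Gamma$ by Kim, Makar-Limanov, Neggers and Roush \cite{KMNR}, and from $A_\Gamma$ by Droms \cite{Dr}. Their arguments use nilpotent quotients, which a skew field does not have. Our main result says that the commutation pattern nevertheless survives every rational change of variables.

\begin{thm}\label{t:intro}
Let $\Gamma$ and $\Lambda$ be finite simple graphs. The $\kk$-algebras $\cU_\Gamma$ and $\cU_\Lambda$ are isomorphic if and only if $\Gamma$ and $\Lambda$ are isomorphic.
\end{thm}

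Theorem \ref{t:main} also describes subfields that every isomorphism must preserve. For instance, an isomorphism between skew fields of multipartite rational functions with at least two variables in each part respects the parts, up to an inner automorphism (Corollary \ref{c:mp}).

The automorphism group of $\cU_\Gamma$ is the Cremona group when $\Gamma$ is complete. For most graphs it is much simpler.

\begin{thm}\label{t:aut}
Let $\kk$ be infinite and $|\Gamma|\ge2$. If $\Out(A_\Gamma)$ is finite, then
$$\Aut_\kk(\cU_\Gamma)=\big(\cU_\Gamma^\times/\kk^\times\big)\rtimes\big(\PGL_2(\kk)^\Gamma\rtimes\Aut(\Gamma)\big).$$
The three factors act by conjugation, by M\"obius transformations of single variables, and by permutations of the variables.
\end{thm}

The hypothesis holds for cycles of length at least $5$, and for a proportion of graphs on $n$ vertices that tends to $1$ as $n\to\infty$ \cite{CF}.

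The proofs have two main ingredients. The first is the \emph{degree} of a rational function in one variable, defined as the tensor rank of a partial difference quotient (cf.~\cite{BD} and \cite[Subsection 5.2]{KVV}). A subfield on which this degree is bounded can be conjugated so that it does not involve the variable (Theorem \ref{t:conj}). The second is a restriction on commuting subfields (Proposition \ref{p:gap}): unbounded degree on one of them produces F{\o}lner sets for the value group of the other.

This plan is modeled on Popa's intertwining and spectral gap methods for von Neumann algebras \cite{Po}. Corollary \ref{c:mp} is an algebraic counterpart of the prime factorization theorem of Ozawa and Popa \cite{OP}, and rigidity theorems for von Neumann algebras over various classes of graphs are proved in \cite{BCC,HI}. No operator algebras are used here, and the analogy is only partial: according to the preprint \cite{OA}, the von Neumann algebra version of Theorem \ref{t:intro} already fails for graphs without edges. The use of vertex domination and of maximal joins comes from the study of $\Aut(A_\Gamma)$ \cite{Se,La,CCV}.

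Section \ref{sec2} introduces $\cU_\Gamma$ and its difference quotients. The conjugacy theorem is proved in Section \ref{sec3}, and Section \ref{sec4} applies it to joins and to disconnected graphs. Theorems \ref{t:intro} and \ref{t:aut} are proved in Section \ref{sec5}. Appendix \ref{appA} answers a question from \cite{KVV} about bi-free rational functions.

\section{Preliminaries}\label{sec2}

This section fixes notation, lists the results we quote, and establishes the basic properties of $\cU_\Gamma$.

\subsection{Notation and terminology}

From now on $\kk$ is infinite; finite fields are dealt with in Remark \ref{r:finite}. All homomorphisms and derivations are $\kk$-linear. A \textbf{subfield} is a skew subfield containing $\kk$. We say that a subfield $P$ is \textbf{conjugate into} $Q$ if $u^{-1}Pu\subseteq Q$ for some $u\neq0$.

Sets of vertices are identified with induced subgraphs. The set of neighbors of $v$ is $\lk v$, and $\st v=\lk v\cup\{v\}$. A vertex is \textbf{central} if $\st v=\Gamma$. For $S\subseteq\Gamma$ put
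$$S^\perp=\bigcap_{v\in S}\lk v,\qquad S^{\st}=\bigcap_{v\in S}\st v.$$
A graph is a \textbf{join} $S*T$ if it is partitioned into nonempty sets $S,T$ with $T\subseteq S^\perp$.

We need the following facts about $A_\Gamma$.
\begin{enumerate}[(G1)]
\item $A_\Gamma$ is residually torsion-free nilpotent \cite{DK}, and hence admits a two-sided invariant total order.
\item Every nonabelian subgroup contains a nonabelian free group \cite{Ba}.
\item An element that is conjugate into both $A_S$ and $A_T$ is conjugate into $A_{S\cap T}$. This follows by applying the retraction onto $A_S$.
\item The centralizer of $x_v$ is $A_{\st v}$. Every abelian subgroup $H$ contains an element with the same centralizer as $H$.
\end{enumerate}
Fact (G4) is a consequence of the centralizer theorem of Servatius \cite{Se}. Indeed, the pure factors of the elements of $H$, taken up to inversion, form a finite basis of a free abelian group containing $H$. The centralizer of $h\in H$ is the common centralizer of the basis elements occurring in $h$, so one takes an $h$ in which all of them occur.

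\subsection{The skew field of a graph}\label{s:field}

For an ordered group $G$, let $\kk\mn G$ be the Malcev--Neumann skew field of series with well-ordered support. It carries the valuation $\nu(z)=\min\supp z$. The subfield $\kk(G)$ generated by $G$ does not depend on the order \cite{Hu}. We set $\cU_\Gamma=\kk(A_\Gamma)$ and write $\cU$ when $\Gamma$ is understood. For $S\subseteq\Gamma$ we have $\cU_S\subseteq\cU_\Gamma$.

A skew field of fractions of a ring $R$ is \textbf{universal} if the rank of each matrix over $R$ in it is at least its rank under any homomorphism from $R$ to a skew field. A skew field generated by a homomorphic image of $R$ is determined by these ranks \cite[Section 7.2]{Co2}. By \cite{JZ}, $\kk(G)$ is universal for $\kk[G]$ whenever $G$ is residually torsion-free nilpotent. Thus $\cU_\Gamma$ is universal for $\kk[A_\Gamma]$.

It is universal for $\cA_\Gamma$ too. Indeed, a homomorphism $\varphi$ from $\cA_\Gamma$ to a skew field $F$ gives a homomorphism $\kk[A_\Gamma]\to F(t)$, $x_v\mapsto\varphi(x_v)+t$, with $t$ central, and setting $t=0$ cannot increase the rank of a matrix over $F[t]$. In particular, complete multipartite graphs give the skew fields of \cite{KVV}.

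By universality, automorphisms and anti-automorphisms of $\cA_\Gamma$ and of $\kk[A_\Gamma]$ extend to $\cU_\Gamma$. So $\PGL_2(\kk)$ acts on each variable separately. Reversal of words allows us to interchange left and right in statements about $\cU_\Gamma$.

A lexicographic order on $A_T\times A_S$ shows that
\begin{equation}\label{e:join}
\cU_{S*T}\subseteq\cU_S\mn{A_T},
\end{equation}
where the coefficients commute with $A_T$. Hence, if $C$ consists of central vertices, then $\cU_\Gamma$ is the skew field of the graph $\Gamma-C$ over the rational function field $\cU_C$.

\begin{rem}\label{r:finite}
In particular, $\cU_\Gamma(t)$ is the skew field of $\Gamma$ over $\kk(t)$. This holds for every $\kk$, so Theorem \ref{t:intro} for finite fields follows from the case of infinite fields.
\end{rem}

\begin{lem}\label{l:der}
Every derivation from $\cA_\Gamma$ to a $\cU$-bimodule $M$ extends uniquely to $\cU$.
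\end{lem}

\begin{proof}
Uniqueness is clear. For existence we use induction on $|\Gamma|$. Fix $v$ and put $E=\cU_{\Gamma-v}$, $D=\cU_{\lk v}$. Let $R$ be obtained from $E$ by freely adjoining an element $x_v$ that commutes with $D$. This is the tensor ring of the $E$-bimodule $E\otimes_DE$. Hence it is a fir, and its localization at the full matrices is its universal skew field of fractions $\cU'$ \cite[Sections 2.6 and 7.5]{Co2}.

There are homomorphisms $R\to\cU$ and $\cA_\Gamma\to\cU'$. By the two universal properties, a matrix over $\cA_\Gamma$ has the same rank in $\cU$ and in $\cU'$. Both skew fields are generated by $\cA_\Gamma$, so $\cU'=\cU$.

A derivation $\cA_\Gamma\to M$ amounts to a lift of $\cA_\Gamma\to\cU$ to the square-zero extension $\cU\oplus M$. By induction the lift extends to $E$. The image of $x_v$ commutes with the image of $D$, so it extends to $R$. Full matrices over $R$ are invertible over $\cU\oplus M$, so it extends to $\cU$.
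\end{proof}

\subsection{Difference quotients and degrees}

Let $D\subseteq\cU$ be a subfield and $\xi\in\cU\otimes_D\cU$. Write $\xi=\sum_{i=1}^ra_i\otimes b_i$, with the $a_i$ right independent and the $b_i$ left independent over $D$. The \textbf{rank} $\rk\xi=r$ and the \textbf{legs} $L(\xi)=\sum a_iD$ and $R(\xi)=\sum Db_i$ depend only on $\xi$. For nonzero $p,q\in\cU$ we have $L(p\xi q)=pL(\xi)$.

\begin{defn}
For $v\in\Gamma$ let $\delta_v\colon\cU\to\cU\otimes_{\cU_{\lk v}}\cU$ be the derivation with $\delta_v(x_v)=1\otimes1$ and $\delta_v(x_w)=0$ for $w\ne v$. The \textbf{degree} of $z\in\cU$ in $x_v$ is $d_v(z)=\rk\delta_v(z)$.
\end{defn}

The derivation exists by Lemma \ref{l:der}. Clearly $d_v(yz)\le d_v(y)+d_v(z)$, $d_v(z^{-1})=d_v(z)$ and $d_v(x_v^n)=|n|$. Consider the bimodule map
$$\iota\colon\cU\otimes_{\cU_{\lk v}}\cU\to\cU\otimes_{\cU_{\Gamma-v}}\cU,\qquad a\otimes b\mapsto ax_v\otimes b-a\otimes x_vb.$$
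Comparing derivations on generators gives
\begin{equation}\label{e:iota}
\iota\delta_v(z)=z\otimes1-1\otimes z .
\end{equation}
Therefore $\ker\delta_v=\cU_{\Gamma-v}$.

\begin{lem}\label{l:disj}
Let $S,T\subseteq\Gamma$ and fix an order on $A_\Gamma$.
\begin{enumerate}[\rm(a)]
\item $\cU\cap\kk\mn{A_T}=\cU_T$. In particular, $\cU_S\cap\cU_T=\cU_{S\cap T}$.
\item Elements of $\cU$ that are right independent over $\cU_T$ remain so over $\kk\mn{A_T}$.
\item Elements of $\cU_S$ that are right (left) independent over $\cU_{S\cap T}$ remain so over $\cU_T$.
\item The centralizer of $\cU_S$ in $\cU$ is $\cent(\cU_S)=\cU_{S^{\st}}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $v\in\Gamma$, let $\Gamma'$ be $\Gamma$ together with a new vertex $v'$ such that $\lk v'=\lk v$. Order $A_{\Gamma'}$ first by the image under the retraction $x_{v'}\mapsto x_v$, and break ties by any invariant order. Let $j\colon A_\Gamma\to A_{\Gamma'}$ be the inclusion, and let $j'$ be the embedding that replaces $x_v$ by $x_{v'}$. Both preserve order, so they extend to series and map $\cU_\Gamma$ into $\cU_{\Gamma'}$. We have $j(z)=j'(z)$ if and only if $\supp z\subseteq A_{\Gamma-v}$.

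(a) If $z\in\cU$ is supported on $A_{\Gamma-v}$, then $\delta_v(jz)=\delta_v(j'z)=0$. The link of $v$ is the same in both graphs, so $\delta_v(z)=0$ and $z\in\cU_{\Gamma-v}$. Now remove the vertices outside $T$ one at a time.

(b) Otherwise there is a relation $\sum z_if_i=0$ with nonzero $z_i\in\cU$ and with $f_i\in\kk\mn{A_T}$ left independent over $\cU_T$. Choose a shortest such relation, allowing all graphs containing $T$ and all orders extending the given one on $A_T$. We may assume $z_1=1$. For $v\notin T$ the relation $\sum(jz_i-j'z_i)f_i=0$ is shorter, so $jz_i=j'z_i$ for all $i$. By (a) all $z_i$ lie in $\cU_T$, a contradiction.

(c) Let $\sum a_ib_i=0$ with $a_i\in\cU_S$ and with $b_i\in\cU_T$ not all zero. After right multiplication by an element of $A_T$, some $b_i$ has a nonzero constant term. Restricting the series to $A_S$ gives a nontrivial relation among the $a_i$ over $\kk\mn{A_{S\cap T}}$. Apply (b) to the graph $S$.

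(d) If $z$ commutes with $x_v$, then conjugation by $x_v$ is an order automorphism of the well-ordered set $\supp z$, and hence is the identity on it. Thus $z\in\cU_{\st v}$ by (G4) and (a).
\end{proof}

\begin{rem}\label{r:legs}
Let $v\in S$ and $z\in\cU_S$. By Lemma \ref{l:disj}(c), $d_v(z)$ is the same in $\cU_S$ and in $\cU_\Gamma$, and $L(\delta_vz)$ is spanned by elements of $\cU_S$.
\end{rem}

\section{Subfields of bounded degree}\label{sec3}

In this section we determine when a subfield is conjugate into some $\cU_T$. We first show that it is enough to find a finite-dimensional invariant subspace.

\subsection{Invariant subspaces}

Put $d(z)=\sum_vd_v(z)$. We shall argue by induction on $d(z)$, taking leading coefficients in the manner of Hughes \cite{Hu}.

Fix $v\in\Gamma$ and write $x=x_v$. Let $N\subseteq A_\Gamma$ be the kernel of the exponent sum in $x$. It is the amalgam of the groups $x^nA_{\Gamma-v}x^{-n}$, $n\in\Z$, over $A_{\lk v}$. So $N=A_{\widetilde\Gamma}$, where $\widetilde\Gamma$ consists of copies of $\Gamma-v$, indexed by $\Z$ and glued along $\lk v$. We identify $\Gamma-v$ with the copy of index $0$. Then $\kk(N)$ is the union of the subfields $\cU_{\Gamma'}$, where $\Gamma'$ runs over the finite unions of copies. By Remark \ref{r:legs}, their total degrees define a function $\tilde d$ on $\kk(N)$.

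The skew field $\cU$ is the Ore skew field of fractions of the skew Laurent polynomial ring $\bigoplus_n\kk(N)x^n$. Let $\ord$ be its $x$-adic valuation, and let $\rho$ be the residue map onto $\kk(N)$.

\begin{lem}\label{l:res}
If $\ord z\ge0$, then $\tilde d(\rho z)\le d(z)-d_v(z)$.
\end{lem}

\begin{proof}
Put $y=\rho z$. Let $w\ne v$ and $D=\cU_{\lk w}$. We first show that $d_w(y)\le d_w(z)$.

Extend scalars to $\kk(t)$ and let $\tau$ be the automorphism $x\mapsto tx$ of $\cU(t)$. Let $\cO\subseteq\cU(t)$ and $\cO_D\subseteq D(t)$ be the $t$-adic valuation rings. Then $\tau z\in\cO$, and its value at $t=0$ is $y$. Since $\delta_w\tau=(\tau\otimes\tau)\delta_w$, the tensor $\delta_w(\tau z)$ has rank at most $d_w(z)$ over $D(t)$.

The ring $\cO_D$ is a discrete valuation ring, so finitely generated left or right $\cO_D$-submodules of $\cO$ are free. Hence $\cO\otimes_{\cO_D}\cO$ embeds into $\cU(t)\otimes_{D(t)}\cU(t)$. By the Leibniz rule it contains $\delta_w(\tau z)$, and this tensor reduces to $\delta_w(y)$ modulo $t$. Diagonalizing its coefficient matrix over $\cO_D$, we write $\delta_w(\tau z)$ as a sum of at most $d_w(z)$ elementary tensors with factors in $\cO$. Thus $d_w(y)\le d_w(z)$.

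It remains to see that $\tilde d(y)=\sum_{w\ne v}d_w(y)$. If $w\notin\st v$, let $w_n$ be its copies in $\widetilde\Gamma$. Checking on generators, we get
$$\delta_w(y)=\sum_n\phi_n(\delta_{w_n}y),\qquad \phi_n(a\otimes b)=ax^n\otimes x^{-n}b.$$
The link of $w_n$ generates $x^nDx^{-n}$, so $\phi_n$ preserves rank. The legs of the $n$th summand lie in $\kk(N)x^n$ and $x^{-n}\kk(N)$. Therefore the ranks add up.

If $w\in\lk v$, then its link in $\widetilde\Gamma$ generates $D_0=\kk(N\cap A_{\lk w})$, and $D$ is the Ore skew field of fractions of $\bigoplus_nD_0x^n$. Clearing denominators and comparing powers of $x$ shows that elements of $\kk(N)$ independent over $D_0$ are independent over $D$, on either side. So $y$ has the same degree in $x_w$ for $\Gamma$ and for $\widetilde\Gamma$.
\end{proof}

\begin{prop}\label{p:desc}
Let $P\subseteq\cU$ be a subfield and $T\subseteq\Gamma$. If there is a nonzero finite-dimensional right $\cU_T$-subspace $V\subseteq\cU$ with $PV\subseteq V$, then $P$ is conjugate into $\cU_T$. The same holds with left and right interchanged.
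\end{prop}

\begin{proof}
It suffices to prove that every minimal such $V$ has dimension $1$. Suppose not. Replacing $V$ and $P$ by $u^{-1}V$ and $u^{-1}Pu$, we obtain a minimal $V$ that contains $1$ and some $z\notin\cU_T$. Among all such data $(\Gamma,T,P,V,z)$ choose one with least $d(z)$. There is $v\notin T$ with $d_v(z)>0$. Let $\ord$ and $\rho$ be associated with $v$.

The valuation is trivial on $\cU_T$, so it takes finitely many values on $V\setminus\{0\}$. These values are permuted by the translations from $\ord(P^\times)$, so $\ord$ is trivial on $P$. The subspaces of $V$ given by $\ord\ge0$ and by $\ord>0$ are therefore invariant. By minimality the first is $V$ and the second is $0$.

Hence $\rho$ is injective on $V$ and on $P$, and it is the identity on $\cU_T$. Choose a finite $\Gamma'\subseteq\widetilde\Gamma$ containing $T$ with $\rho(P)\subseteq\rho(V)\subseteq\cU_{\Gamma'}$. Then $(\Gamma',T,\rho P,\rho V,\rho z)$ are data of the same kind, and Lemma \ref{l:res} contradicts the choice of $z$.
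\end{proof}

\subsection{The conjugacy theorem}

We use the following observation of Flanders \cite{Fl}.

\begin{lem}\label{l:fl}
Consider a $\kk$-space of linear maps between vector spaces over a skew field $D$ with $\kk$ in its center. If $f_0$ has finite rank, maximal in this space, then every $f$ in the space maps $\ker f_0$ into the image of $f_0$.
\end{lem}

\begin{proof}
Let $f_0(e_1),\dots,f_0(e_r)$ be a basis of the image, and suppose that $e\in\ker f_0$ and that $f(e)$ lies outside the image. The vectors $(f_0+\lambda f)(e_i)$ and $f(e)$ are independent for $\lambda=0$, and hence for all but finitely many $\lambda\in\kk$. For such $\lambda\ne0$ the map $f_0+\lambda f$ has rank greater than $r$.
\end{proof}

\begin{defn}
The set of \textbf{essential variables} of a subfield $P\subseteq\cU_\Gamma$ is
$$\var P=\{v\in\Gamma\colon d_v\text{ is unbounded on }P\}.$$
\end{defn}

This set is invariant under conjugation and increases with $P$, and $\var\cU_S=S$.

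\begin{thm}\label{t:conj}
A subfield $P\subseteq\cU_\Gamma$ is conjugate into $\cU_S$ if and only if $\var P\subseteq S$.
\end{thm}

\begin{proof}
Necessity is clear. By induction and Remark \ref{r:legs}, it suffices to conjugate $P$ into $E=\cU_{\Gamma-v}$ when $d_v$ is bounded on $P$. Put $D=\cU_{\lk v}\subseteq E$ and $\delta=\delta_v$. By Proposition \ref{p:desc} we may assume:
\begin{itemize}
\item[$(*)$] no nonzero finite-dimensional right (left) $D$-subspace of $\cU$ is invariant under left (right) multiplication by $P$.
\end{itemize}
We show that $\delta$ is inner on $P$.

Regard a tensor in $\cU\otimes_D\cU$ as a linear map from the dual of the second factor to the first factor. Let $L$ and $R$ be the legs of a tensor of maximal rank in $\delta(P)$. Lemma \ref{l:fl} gives
\begin{equation}\label{e:comp}
\delta(P)\subseteq L\otimes\cU+\cU\otimes R.
\end{equation}

Each $p\in P$ induces a map $L\to\cU/L$ by left multiplication. Choose $p_0$ for which this map has maximal rank, and let $L'$ be its kernel. By Lemma \ref{l:fl} we have $PL'\subseteq L+p_0L$, so $L'=0$ by $(*)$. Likewise, right multiplication by some $q_0\in P$ induces an injection $R\to\cU/R$.

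Let $\alpha(p)\in(\cU/L)\otimes R$ and $\beta(p)\in L\otimes(\cU/R)$ be the images of $\delta(p)$ in $(\cU/L)\otimes\cU$ and in $\cU\otimes(\cU/R)$. By \eqref{e:comp} and the Leibniz rule,
\begin{equation}\label{e:ab}
p\beta(q)+\alpha(p)q=0\quad\text{in }(\cU/L)\otimes(\cU/R)
\end{equation}
for all $p,q\in P$. Thus $p_0\beta(q_0)$ lies both in $p_0L\otimes(\cU/R)$ and in $(\cU/L)\otimes Rq_0$. It therefore equals $-p_0\xi q_0$ for some $\xi\in L\otimes R$.

The choice of $p_0$ gives $\beta(q_0)=-\xi q_0$. Then \eqref{e:ab} and the choice of $q_0$ give $\alpha(p)=p\xi$ for all $p\in P$. So the derivation $\delta'(p)=\delta(p)-[p,\xi]$ maps $P$ into $L\otimes\cU$. The sum of the left legs of its values is finite-dimensional, and it is $P$-invariant because $p\delta'(q)=\delta'(pq)-\delta'(p)q$. By $(*)$ we get $\delta(p)=[p,\xi]$ for all $p\in P$.

By \eqref{e:iota}, the tensor $\omega=1\otimes1-\iota(\xi)\in\cU\otimes_E\cU$ now commutes with $P$. It is nonzero, since multiplication maps it to $1$. Apply Proposition \ref{p:desc} to the right $E$-space $L(\omega)$.
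\end{proof}

\begin{cor}\label{c:norm}
Let $P\subseteq\cU_S$ be a subfield with $\var P=S$, and suppose that $z^{-1}Pz\subseteq\cU_S$. Then $z\in\cU_{S\cup S^\perp}$. If moreover $P=\cU_S$, then $z^{-1}\cU_Sz=\cU_S$.
\end{cor}

\begin{proof}
For $p\in P$ write $pz=zp'$. If $w\notin S$, then $p\,\delta_w(z)=\delta_w(z)p'$, so $L(\delta_wz)$ is $P$-invariant. If it is nonzero, then $P$ is conjugate into $\cU_{\lk w}$, and so $w\in S^\perp$. This proves the first statement.

By \eqref{e:join}, $z$ is a series over $A_{S^\perp}$ with coefficients in $\cU_S$. Any nonzero coefficient $z_0$ satisfies $pz_0=z_0p'$. Hence $z^{-1}Pz=z_0^{-1}Pz_0$, and the second statement follows.
\end{proof}

\section{Joins and connected components}\label{sec4}

We now show that commuting subfields detect joins, and that derivations detect connected components.

\subsection{Commuting subfields}

Fix an order on $A_\Gamma$. We use Bergman's conjugacy theorem \cite{Be} (see also \cite[Section 1.5]{Co2}): if $G$ is an ordered group and $0\ne p\in\kk\mn G$, then there is a series $u$ with leading term $1$ such that $u^{-1}pu$ is supported on the centralizer of $\nu(p)$.

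\begin{lem}\label{l:val}
If $P\subseteq\kk\mn{A_\Gamma}$ is a subfield whose value group $H=\nu(P^\times)$ is abelian, then $P$ is commutative.
\end{lem}

\begin{proof}
Let $C$ be the centralizer of $H$, so that $H$ is central in $C$. By (G4) there is $p\in P$ such that $\nu(p)$ has centralizer $C$. After a conjugation that does not change values, we may assume $\supp p\subseteq C$.

If $g,g'\in C$ and $h\in H$, then $gg'=h$ is equivalent to $g'g=h$. Hence an additive commutator of two series in $\kk\mn C$ has no terms in $H$.

Let $q\in P$ and write $q=q'+q''$, with $q'$ supported on $C$ and $q''$ supported outside $C$. Then $[p,q'']$ is supported outside $C$, so $[p,q]$ has no terms in $H$. Since $[p,q]\in P$, it is zero. Consequently $[p,q'']=0$. If $q''\ne0$, this would make $\nu(q'')$ commute with $\nu(p)$; so $q''=0$. Thus $P\subseteq\kk\mn C$. Now no commutator in $P$ has terms in $H$, and all of them vanish.
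\end{proof}

\begin{prop}\label{p:gap}
Let $P,Q\subseteq\cU_\Gamma$ be subfields that commute elementwise, with $P$ noncommutative and $Q\ne\kk$. Put $S=\var Q$. Then $S$ and $S^\perp$ are nonempty, and the essential variables of the subfield generated by $P$ and $Q$ lie in the join $S*S^\perp$.
\end{prop}

\begin{proof}
By Theorem \ref{t:conj} we may assume $Q\subseteq\cU_S$, so $S\neq\emptyset$. Corollary \ref{c:norm} gives $P\subseteq\cU_{S\cup S^\perp}$. It remains to prove $S^\perp\ne\emptyset$.

For a finite-dimensional right $\cU_T$-subspace $L\subseteq\cU$, put $\widehat L=L\,\kk\mn{A_T}$ and
$$F(L)=\{\nu(z)A_T\colon 0\ne z\in\widehat L\}\subseteq A_\Gamma/A_T.$$
Series with values in distinct cosets are independent over $\kk\mn{A_T}$, so $|F(L)|\le\dim\widehat L$. Restriction of series to the cosets in $F(L)$ is linear and injective on $\widehat L$, so equality holds. By Lemma \ref{l:disj}(b) we get $|F(L)|=\dim L$. Also $F(pL)=\nu(p)F(L)$ for $p\ne0$.

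Let $v\in S$ and $T=\lk v$. Choose $q_n\in Q$ with $d_v(q_n)\to\infty$, and put $L_n=L(\delta_vq_n)$ and $F_{v,n}=F(L_n)$. For $p\in P^\times$, applying $\delta_v$ to $pq_n=q_np$ gives
$$pL_n\subseteq L_n+L(\delta_vp)+q_nL(\delta_vp).$$
Therefore
$$|\nu(p)F_{v,n}\cup F_{v,n}|\le|F_{v,n}|+2d_v(p),\qquad |F_{v,n}|\to\infty .$$
So the products $\prod_{v\in S}F_{v,n}$ are F{\o}lner sets for the action of $H=\nu(P^\times)$ on $\prod_{v\in S}A_\Gamma/A_{\lk v}$.

If $S^\perp=\emptyset$, this action is free by (G3). Then $H$ is amenable, and hence abelian by (G2). This contradicts Lemma \ref{l:val}.
\end{proof}

\subsection{Connected components}

\begin{lem}\label{l:conn}
Let $\Delta$ be a connected graph with at least two vertices. If a subfield $P\subseteq\cU_\Gamma$ is isomorphic to $\cU_\Delta$, then $\var P$ lies in one connected component of $\Gamma$.
\end{lem}

\begin{proof}
Let $\Gamma$ be partitioned into $\Gamma_1$ and $\Gamma_2$ with no edges between them, and put $E_i=\cU_{\Gamma_i}$. We must conjugate $P$ into $E_1$ or $E_2$. By Lemma \ref{l:der} there is a derivation $\partial\colon\cU\to\cU\otimes_\kk\cU$ that vanishes on $E_1$ and satisfies $\partial y=y\otimes1-1\otimes y$ for $y\in E_2$.

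Let $s,t\in P$ be generators that correspond to an edge of $\Delta$. The bimodule $\cU\otimes_\kk\cU$ is free over $\kk(s,t)\otimes_\kk\kk(s,t)$, which is a localization of a polynomial ring in four variables. Hence the operators $[s,\cdot\,]$ and $[t,\cdot\,]$ are injective and form a regular sequence on it. Since $[s,\partial t]=[t,\partial s]$, there is $\xi$ with $\partial s=[s,\xi]$ and $\partial t=[t,\xi]$. Either equation determines $\xi$. As $\Delta$ is connected, one $\xi$ serves for all edges, and so $\partial p=[p,\xi]$ for all $p\in P$.

Let $\pi_i\colon\cU\otimes_\kk\cU\to\cU\otimes_{E_i}\cU$ be the quotient maps. Checking on $E_1$ and $E_2$ gives $\pi_1\partial(z)=[z,1\otimes1]$ and $\pi_2\partial=0$. Thus $1\otimes1-\pi_1\xi$ and $\pi_2\xi$ commute with $P$. Their images under multiplication add up to $1$, so one of them is nonzero. Apply Proposition \ref{p:desc} to its left leg.
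\end{proof}

\begin{lem}\label{l:count}
If $\cU_\Gamma\cong\cU_\Lambda$, then $\Gamma$ and $\Lambda$ have the same number of connected components.
\end{lem}

\begin{proof}
Let $\cU=\cU_\Gamma$ and $\Omega=\cU_{\Gamma*\Gamma}$. Let $y\mapsto y'$ be the first embedding of $\cU$ into $\Omega$, and let $y\mapsto y''$ be the second one composed with reversal of words. Then $y\cdot\omega\cdot z=y'z''\omega$ makes $\Omega$ a $\cU$-bimodule, and the derivations $\cU\to\Omega$ form a right $\Omega$-space.

Let $y_a\in\cU$ be the generators coming from either graph. The elements $e_a=y_a'-y_a''$ are nonzero by Lemma \ref{l:disj}(a). By Lemma \ref{l:der}, the assignment $y_a\mapsto e_a\omega_a$ defines a derivation if and only if $e_ae_b(\omega_b-\omega_a)=0$ for every edge $\{a,b\}$. So the dimension of the space of derivations equals the number of components of either graph.
\end{proof}

\section{Isomorphisms}\label{sec5}

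In this section we combine the preceding results to prove Theorems \ref{t:intro} and \ref{t:aut}.

\subsection{Main theorem}

Let $\theta\colon\cU_\Gamma\to\cU_\Lambda$ be an isomorphism. For $S\subseteq\Gamma$ and $T\subseteq\Lambda$ put
$$\theta_*S=\var\theta(\cU_S),\qquad\theta^*T=\var\theta^{-1}(\cU_T).$$
Both maps preserve inclusions, and $S\subseteq\theta^*\theta_*S$ by Theorem \ref{t:conj}. Call $S$ \textbf{stable} if $\theta(\cU_S)$ is conjugate to $\cU_T$ for some $T$; necessarily $T=\theta_*S$. Stable subsets of $\Lambda$ are defined using $\theta^{-1}$. Then $\theta_*$ is an isomorphism between the two posets of stable sets.

\begin{lem}\label{l:stable}
\begin{enumerate}[\rm(a)]
\item If $\theta_*S\subseteq T$ and $\theta^*T\subseteq S$, then $S$ is stable and $\theta_*S=T$.
\item Intersections of stable sets are stable, and $\theta_*$ preserves them.
\item If $S$ is stable, then so is $S^{\st}$, and $\theta_*(S^{\st})=(\theta_*S)^{\st}$.
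\end{enumerate}
\end{lem}

\begin{proof}
In (a), Theorem \ref{t:conj} gives $\theta(\cU_S)\subseteq u\,\cU_Tu^{-1}\subseteq\theta(z\,\cU_Sz^{-1})$ for some $u$ and $z$. The outer terms are equal by Corollary \ref{c:norm}. Statement (b) follows from (a), and (c) follows from Lemma \ref{l:disj}(d).
\end{proof}

For a vertex $a$ let
$$a^\uparrow=\{b\in\Gamma\colon\lk a\subseteq\st b\}$$
be the set of vertices that dominate $a$; it contains $a$. We note that
\begin{equation}\label{e:adj}
c\in\lk a\quad\Longrightarrow\quad c^\uparrow\subseteq(a^\uparrow)^{\st}.
\end{equation}
Indeed, let $b\in a^\uparrow$ and $e\in c^\uparrow$. Then $b\in\st c$ and $e\in\st a$. If $b\ne c$, then $b\in\lk c\subseteq\st e$, and the case $e\ne a$ is symmetric. In the remaining case $\{b,e\}=\{c,a\}$ is an edge.

The next theorem contains Theorem \ref{t:intro}.

\begin{thm}\label{t:main}
For every isomorphism $\theta\colon\cU_\Gamma\to\cU_\Lambda$ there is a graph isomorphism $\sigma\colon\Gamma\to\Lambda$ such that $\theta(\cU_{a^\uparrow})$ is conjugate to $\cU_{\sigma(a)^\uparrow}$ for all $a\in\Gamma$.
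\end{thm}

\begin{proof}
We use induction on $|\Gamma|+|\Lambda|$, for all infinite ground fields simultaneously. The case of an empty graph is trivial. If $J\subsetneq\Gamma$ is stable, then after a conjugation $\theta$ restricts to an isomorphism $\cU_J\to\cU_{\theta_*J}$. By the induction hypothesis $|J|=|\theta_*J|$, and the sets $a^\uparrow$ computed within $J$ are stable.

\smallskip
\emph{Step 1: every $a^\uparrow$ is stable.}
Let $C$ and $C'$ be the sets of central vertices of $\Gamma$ and $\Lambda$. The centers $\cU_C$ and $\cU_{C'}$ correspond under $\theta$, so $|C|=|C'|$. Suppose $C\ne\emptyset$. Identifying the centers by $\theta$, we may view $\theta$ as an isomorphism between the skew fields of $\Gamma-C$ and $\Lambda-C'$ over $\cU_C$. We have $a^\uparrow=C$ for $a\in C$. For $a\notin C$, the set $a^\uparrow$ is the union of $C$ and the corresponding set in $\Gamma-C$. So Step 1 follows by induction, and in this case we also get $|\Gamma|=|\Lambda|$.

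Now let $C=C'=\emptyset$. If $a$ is isolated, then $a^\uparrow=\Gamma$ is stable. Otherwise it suffices to find a stable set $J\subsetneq\Gamma$ containing $a$, such that $a^\uparrow$ is the same in $J$ as in $\Gamma$. There are three cases.

(i) \emph{$\Gamma$ is disconnected.} Let $J$ be the component of $a$. By Lemma \ref{l:conn}, $\theta_*J$ lies in a component $J'$ of $\Lambda$. This component has at least two vertices, since $\kk(x)$ contains no copy of $\kk(s,t)$. Hence $\theta^*J'$ lies in a component of $\Gamma$. It contains $J$, so it equals $J$, and $J$ is stable by Lemma \ref{l:stable}(a).

(ii) \emph{$\Gamma$ is connected and is not a join.} The set $a^\uparrow\cup\lk a$ is the join of $a^\uparrow\setminus\lk a$ and $\lk a$. Let $J$ be a maximal join containing it; then $J\ne\Gamma$. Some $c\in J$ has a neighbor outside $J$. If $J$ were complete, then $\st c$ would be a larger join. So $J=J_1*J_2$ with $J_1$ not complete.

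By Proposition \ref{p:gap}, $\theta_*J$ lies in a join $J'$. This join is not complete, since $\cU_J$ embeds into $\cU_{J'}$. Proposition \ref{p:gap} then shows that $\theta^*J'$ lies in a join. That join contains $J$, so it equals $J$, and $J$ is stable.

(iii) \emph{$\Gamma$ is a join.} Call the connected components of the complementary graph the factors of $\Gamma$. Each has at least two vertices, so none is complete. Let $J$ be the factor containing $a$. A vertex outside $J$ that dominates $a$ would be central, so $a^\uparrow$ is the same in $J$ as in $\Gamma$.

Apply Proposition \ref{p:gap} to $P=\theta(\cU_J)$ and $Q=\theta(\cU_{\Gamma-J})$. They generate $\cU_\Lambda$, so $\Lambda=S*S^\perp$ with $S=\var Q$. After a conjugation $Q\subseteq\cU_S$, and then $\cU_{S^\perp}\subseteq\cent(Q)=P$ by Lemma \ref{l:disj}(d). Hence $\theta^*J'\subseteq J$ for some factor $J'$ of $\Lambda$. The same argument for $\theta^{-1}$ gives a factor $J''$ of $\Gamma$ with $\theta_*J''\subseteq J'$. Then $J''\subseteq\theta^*\theta_*J''\subseteq J$. So $J''=J$, and $J$ is stable.

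\smallskip
\emph{Step 2: construction of $\sigma$.}
For a vertex $a$ of either graph let $\langle a\rangle$ be the smallest stable set containing it. By Step 1, applied to $\theta$ and to $\theta^{-1}$, we have $\langle a\rangle\subseteq a^\uparrow$. So \eqref{e:adj} shows that for distinct vertices $a$ and $c$,
\begin{equation}\label{e:crit}
a\text{ and }c\text{ are adjacent}\iff\langle c\rangle\subseteq\langle a\rangle^{\st}.
\end{equation}

For a stable set $S$ put $S^\circ=\{a\colon\langle a\rangle=S\}$. Then $S$ is the disjoint union of the sets $S_1^\circ$ over all stable $S_1\subseteq S$. Since $\theta_*$ preserves the sizes of proper stable sets, induction along the poset gives $|S^\circ|=|(\theta_*S)^\circ|$ for all stable $S\ne\Gamma$. Choose a bijection
$$\sigma\colon\Gamma\setminus\Gamma^\circ\to\Lambda\setminus\Lambda^\circ\qquad\text{with}\qquad\langle\sigma a\rangle=\theta_*\langle a\rangle.$$
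By \eqref{e:crit} and Lemma \ref{l:stable}(c), it is an isomorphism of induced subgraphs.

We claim that $|\Gamma^\circ|=|\Lambda^\circ|$. If there are central vertices, we already know that $|\Gamma|=|\Lambda|$. Otherwise, let $a\in\Gamma^\circ$. Then $a^\uparrow=\Gamma$, so any neighbor of $a$ would be central. Thus $\Gamma^\circ$ consists of isolated vertices, and so does $\Lambda^\circ$. The claim now follows from Lemma \ref{l:count}.

Extend $\sigma$ by any bijection $\Gamma^\circ\to\Lambda^\circ$. By \eqref{e:crit} it is a graph isomorphism, and $\sigma(S)=\theta_*S$ for every stable $S$. In particular, $\theta_*(a^\uparrow)=\sigma(a)^\uparrow$.
\end{proof}

\begin{cor}\label{c:mp}
Consider the skew fields of multipartite rational functions with nonempty finite parts $X^{(1)},\dots,X^{(G)}$ and $Y^{(1)},\dots,Y^{(H)}$. They are isomorphic if and only if $G=H$ and the sizes of the parts agree up to a permutation. If all parts have at least two elements, then every isomorphism, after composition with an inner automorphism, maps each free skew field $\cU_{X^{(i)}}$ onto some $\cU_{Y^{(j)}}$.
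\end{cor}

\begin{proof}
The first statement is a special case of Theorem \ref{t:main}. In the second, $a^\uparrow=X^{(1)}$ for $a\in X^{(1)}$. So after a conjugation $\cU_{X^{(1)}}$ is mapped onto some $\cU_{Y^{(j)}}$. The centralizers of these subfields are generated by the remaining parts. Apply induction to the centralizers; the further conjugations fix $\cU_{Y^{(j)}}$ elementwise.
\end{proof}

\subsection{Automorphisms}

By the work of Servatius and Laurence \cite{Se,La}, the group $\Out(A_\Gamma)$ is finite if and only if
\begin{equation}\label{e:rigid}
v^\uparrow=\{v\}\quad\text{and}\quad\Gamma-\st v\text{ is connected}\qquad\text{for all }v\in\Gamma.
\end{equation}
Theorem \ref{t:main} then provides a conjugating element for each variable. The following lemma will allow us to replace them by a single one.

\begin{lem}\label{l:helly}
Let $I,T\subseteq\Gamma$ and $u\in\cU^\times$. If the coset $u\,\cU_T^\times$ meets $\cU_{\Gamma-v}$ for every $v\in I$, then it meets $\cU_{\Gamma-I}$.
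\end{lem}

\begin{proof}
Let $\Gamma'$ be $\Gamma$ together with a new vertex $e$ whose link is $T$. The element $z=ux_eu^{-1}$ depends only on the coset. So it lies in $\cU_{\Gamma'-v}$ for all $v\in I$, and hence in $\cU_{\Gamma'-I}$. The left leg of $\delta_e(z)=u\otimes u^{-1}$ is $u\,\cU_T$. By Remark \ref{r:legs} it contains a nonzero element of $\cU_{\Gamma'-I}$, and $\cU_{\Gamma'-I}\cap\cU_\Gamma=\cU_{\Gamma-I}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:aut}]
Let $\theta$ be an automorphism. By Theorem \ref{t:main} and \eqref{e:rigid}, after composing with a graph automorphism we may assume that $\theta(\kk(x_a))$ is conjugate to $\kk(x_a)$ for every $a$. Put $y_a=\theta(x_a)$.

\smallskip
\emph{Step 1: $\theta(\cU_S)$ is conjugate to $\cU_S$ for every $S\subseteq\Gamma$.}
Let $\{a,b\}$ be an edge. After a conjugation $\kk(y_a)=\kk(x_a)$, and so $y_b\in\cU_{\st a}$. By Theorem \ref{t:conj} for the graph $\st a$, an element of $\cU_{\st a}$ conjugates $y_b$ into $\kk(x_b)$. This element commutes with $x_a$. Thus $\kk(y_a,y_b)$ is conjugate into $\kk(x_a,x_b)$.

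Fix $v\in\Gamma$. The derivation $\delta_v$ is inner on each conjugate $u\,\cU_{\Gamma-v}u^{-1}$, where it equals $p\mapsto[\delta_v(u)u^{-1},p]$. So for $a\notin\st v$ there is $\xi_a$ with $\delta_v(y_a)=[y_a,\xi_a]$. This tensor is unique. Indeed, by Proposition \ref{p:desc}, a nonzero tensor commuting with $y_a$ would make $\kk(y_a)$ conjugate into $\cU_{\lk v}$, whereas $\var\kk(y_a)=\{a\}$.

If $b$ is a neighbor of $a$, then $\delta_v$ is inner on $\kk(y_a,y_b)$, so $\delta_v(y_b)=[y_b,\xi_a]$ as well. Since $\Gamma-\st v$ is connected, all the $\xi_a$ coincide. By \eqref{e:rigid} every $b\in\lk v$ has a neighbor outside $\st v$. Hence $\delta_v$ is inner on $\theta(\cU_{\Gamma-v})$, and $d_v$ is bounded there.

So $\theta_*(\Gamma-v)\subseteq\Gamma-v$, and likewise $\theta^*(\Gamma-v)\subseteq\Gamma-v$. Step 1 follows from Lemma \ref{l:stable}(a) and (b).

\smallskip
\emph{Step 2: a common conjugating element.}
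Suppose that $\theta(\cU_{\Gamma-v})=\cU_{\Gamma-v}$ for all $v$ in a set $I$, and let $w\notin I$. Write $\theta(\cU_{\Gamma-w})=u\,\cU_{\Gamma-w}u^{-1}$.

Let $v\in I$ and $S=\Gamma-\{v,w\}$. Apply Theorem \ref{t:conj} within $\cU_{\Gamma-v}$ and within $\cU_{\Gamma-w}$. By Step 1 and Corollary \ref{c:norm} the resulting inclusions are equalities:
$$\theta(\cU_S)=p\,\cU_Sp^{-1}=(uq)\,\cU_S(uq)^{-1},\qquad p\in\cU_{\Gamma-v}^\times,\quad q\in\cU_{\Gamma-w}^\times .$$
We have $S^\perp=\emptyset$, since otherwise one of $v,w$ would dominate the other. So Corollary \ref{c:norm} gives $p^{-1}uq\in\cU_S$, and therefore $uq\in\cU_{\Gamma-v}$.

By Lemma \ref{l:helly} we may now choose $u\in\cU_{\Gamma-I}$. Then $z\mapsto u^{-1}\theta(z)u$ preserves $\cU_{\Gamma-v}$ for all $v\in I\cup\{w\}$. By induction we may assume that $\theta$ preserves every $\cU_{\Gamma-v}$. Then it preserves every $\kk(x_a)$, and so it lies in $\PGL_2(\kk)^\Gamma$.

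\smallskip
Finally, suppose that conjugation by $u$ lies in $\PGL_2(\kk)^\Gamma\rtimes\Aut(\Gamma)$. It preserves essential variables, so it normalizes each $\kk(x_a)$. By Corollary \ref{c:norm}, $u$ lies in $\bigcap_a\cU_{\st a}$, which is the center of $\cU_\Gamma$. The center is $\kk$, because \eqref{e:rigid} excludes central vertices when $|\Gamma|\ge2$. This gives the semidirect product decomposition.
\end{proof}

\appendix

\section{The bi-free algebra}\label{appA}

The bi-free algebra has generators $X_1,\dots,X_g,Y_1,\dots,Y_g$ and relations $[X_i,Y_j]=0$ for $i\ne j$. In \cite[Appendix A]{KVV} a skew field of fractions of this algebra is obtained from the substitution
$$X_i\mapsto X_i'X_i'',\qquad Y_i\mapsto Y_i'Y_i''$$
into the multipartite rational functions with parts $\{X_i'\}_i$, $\{Y_i'\}_i$ and $\{X_i'',Y_i''\}$ for $1\le i\le g$. Whether it is universal is left open there.

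\begin{prop}
For $g\ge2$ this skew field of fractions is not universal.
\end{prop}

\begin{proof}
The bi-free algebra is $\cA_\Gamma$ for a graph $\Gamma$, so its universal skew field of fractions contains the group $A_\Gamma$. In this group $X_1,X_2,Y_1,Y_2$ generate the free product $\langle X_1,Y_2\rangle*\langle X_2,Y_1\rangle\cong\Z^2*\Z^2$. By the normal form in a free product, $X_1X_2X_1^{-1}X_2^{-1}$ does not commute with $Y_2Y_1Y_2^{-1}Y_1^{-1}$. Under the substitution these elements become the same words in the $X_i'$ and in the $Y_i'$, respectively, and those commute.
\end{proof}

\end{document}
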